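# Relative modular structures on unrolled quantum supergroups: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner, Geer and Young showed that an even lattice determines a relative modular structure, and hence a three-dimensional TQFT, on the weight modules of an abelian Gaiotto–Witten quantum superalgebra. We classify all relative modular structures on the weight modules of the unrolled double of any finite-dimensional Nichols algebra with a symmetric diagonal braiding. Their theorem becomes a special case of a necessary and sufficient criterion. We deduce that every basic classical Lie superalgebra (with α rational for D(2,1;α)) gives a relative modular category at all but finitely many roots of unity. This solves a problem of Porter and Young. We also compute the graded dimensions of the generic state spaces.

## 1. Introduction

### 1.1 Previous results

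De Renzi [DR], building on [CGP, BCGP], associates a decorated three-dimensional TQFT to every relative modular category.

Let $\mathfrak t$ be an abelian Lie algebra with metric $\kappa$, and let $R$ be a representation whose weights $Q_i$ satisfy $\kappa^\vee(Q_i,Q_j)=0$. Garner, Geer and Young [GGY] quantize the Lie superalgebra $\mathfrak t\oplus\Pi T^\vee R$. They assume an integrality condition, that no $Q_i$ vanishes, and that no non-empty sum $\sum_{J}Q_i+\sum_{J'}Q_i$ vanishes. Their main theorem produces a relative modular structure with finite-dimensional state spaces from any full lattice on which the $Q_i$ are integral and $\kappa_{\rm eff}=\kappa+\sum Q_i\otimes Q_i$ is even. They propose extending this to the non-abelian superalgebras $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$.

The other known constructions treat one family at a time:

- $\mathfrak{sl}_2$ [BCGP], and simple Lie algebras at odd roots of unity [DGP];
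- $\mathfrak{sl}(m|n)$ with $m\ne n$ [AGP, Ha], and $\mathfrak{gl}(1|1)$ [GY];
- $\mathfrak{osp}(1|2)$ at roots of unity of order $r\not\equiv4\pmod 8$ [CHRY];
- $\mathfrak{osp}(2|2n)$ at odd order $r\nmid n$, by Porter and Young [PY] in August 2026.

Porter and Young note that $\mathfrak{psl}(n|n)$ is untreated. They pose the problem of handling the type II superalgebras, of which only $\mathfrak{osp}(1|2)$ had been done.

### 1.2 Setting

Write $\mathbf e(x)=\exp(\pi\sqrt{-1}\,x)$. Let $W$ be a finite-dimensional complex vector space with a non-degenerate symmetric form $(\,,)$. A *weight* is an element $\lambda$ of $\widehat W=W\times\mathbb Z/2$, and $|\lambda|$ is its parity. Pull the form back to $\widehat W$ and put
$$b(\lambda,\mu)=(-1)^{|\lambda||\mu|}\,\mathbf e((\lambda,\mu)).$$

Fix finitely many weights $\alpha_i$, $i\in I$. They may be linearly dependent. Let $\mathfrak B$ be the Nichols algebra with braiding matrix $q_{ij}=b(\alpha_i,\alpha_j)$, whose $i$th generator has weight $\alpha_i$. **Our only standing assumption is $\dim\mathfrak B<\infty$.** Let $\tau\in\widehat W$ be the weight of the top degree of $\mathfrak B$, and let $\rho\in W$ be half of its $W$-component.

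Let $U$ be the Hopf algebra generated by $E_i$, $F_i$ and commuting grouplike elements $K_i^{\pm1}$. The $E_i$ satisfy the relations of $\mathfrak B$, as do the $F_i$, and
$$K_iE_j=q_{ij}E_jK_i,\qquad K_iF_j=q_{ij}^{-1}F_jK_i,\qquad E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1}),$$
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
Let $\mathcal C$ be the category of finite-dimensional $\widehat W$-graded $U$-modules in which $E_i$ and $F_i$ have weights $\alpha_i$ and $-\alpha_i$, and $K_i$ acts in weight $\lambda$ by $b(\alpha_i,\lambda)$. It is a braided tensor category (§2). Compare the unrolled doubles of [AS].

If $\varsigma$ is the parity operator, then $E_i\varsigma^{|\alpha_i|}$, $F_i$, $K_i\varsigma^{|\alpha_i|}$ satisfy the usual super relations, up to rescaling $F_i$. Thus $\mathcal C$ is the category of weight modules of a restricted unrolled quantum supergroup, written without Koszul signs.

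### 1.3 Results

For $t\in\{0,1\}$, define functions on $\widehat W$ by
$$s(\lambda)=(-1)^{(1+t)|\lambda|},\qquad \vartheta(\lambda)=(-1)^{t|\lambda|}\,\mathbf e((\lambda,\lambda-\tau)),$$
$$w(\lambda)=\sum_\nu\dim\mathfrak B_\nu\; s(\lambda+\nu)\,\mathbf e\big(2(\lambda-\rho,\rho-\nu)\big).$$
For a subgroup $A\subset\widehat W$, put $A^0=\{k\in A:(k,A)\subset\mathbb Z\}$ and $D=A/A^0$.

**Theorem A.** *Relative modular structures on the braided category $\mathcal C$, counted as in §2.2, correspond bijectively to pairs $(t,A)$ satisfying:*

- **(R)** $(\alpha_i,\alpha_i+\tau)\in t|\alpha_i|+2\mathbb Z$ *for all $i$;*
- **(N)** *$w$ is not identically zero;*
- **(L)** *$A$ contains every $\alpha_i$, the group $D$ is finite, and $\vartheta=1$ on $A^0$.*

*The grading group is $G=\widehat W/A$, and the free realization is by $Z=A^0$. A simple Verma module $M(\lambda)$ has twist $\vartheta(\lambda)$. The modified trace can be normalized so that its modified dimension is $1/w(\lambda)$, and the modularity parameter is then $\zeta=(-1)^{|\tau|}|D|$. All state spaces of the TQFT are finite-dimensional.*

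Now let $\mathfrak g$ be one of
$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\neq n),\quad \mathfrak{psl}(n|n)\ (n\ge2),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad F(4),\quad G(3),$$
with $m,n\geq1$. Let $W$ be the dual of its Cartan subalgebra, with an invariant form. Let the $\alpha_i$ be a distinguished simple system, so exactly one of them is odd. For $\mathfrak{psl}(n|n)$ we use the roots of $\mathfrak{gl}(n|n)$ and their images in $W=\mathrm{str}^\perp/\mathbb C\,\mathrm{str}$.

A root is *reduced* if it is not twice a root. Call the form *regular* if it is rational on a $\mathbb Q$-form $W_{\mathbb Q}$ containing the roots, and $(\beta,\beta')$ is never a non-zero integer for reduced roots $\beta,\beta'$.

**Theorem B.** *For every such $\mathfrak g$ and every regular form, $\mathfrak B$ is finite-dimensional, $\mathcal C$ has exactly one ribbon structure, and $\mathcal C$ admits a relative modular structure.*

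To translate, write $(\,,)=\hbar\langle\,,\rangle$ with $\hbar\in\mathbb Q$ and $\langle\,,\rangle$ integral on roots. The quantum parameter is $q=\mathbf e(\hbar)$. Regularity excludes only finitely many roots of unity $q$. For the linear and orthosymplectic series in the standard normalization, $q^8\ne1$ suffices. For $D(2,1;\alpha)$ regularity requires $\alpha\in\mathbb Q$, which is unavoidable here because (L) forces $(\alpha_i,\alpha_j)\in\mathbb Q$.

The next statement is the direct extension of the theorem of [GGY], together with its converse.

**Corollary C.** *In the setting of §1.2, write $W=\mathfrak h^*$ and $(\,,)=-\kappa^\vee$. Let $\Gamma$ be a $\kappa$-integral lattice with $\Gamma\otimes\mathbb C=\mathfrak h$, on which the $\alpha_i$ are integral. The groups $G=\mathfrak h^*/\Gamma^\vee$ and $Z=\kappa^\flat(\Gamma)\times\mathbb Z/2$ belong to a relative modular structure if and only if (R) and (N) hold for $t=0$ and*
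$$\kappa(x,x)\equiv\tau(x)\pmod 2\qquad\text{for all }x\in\Gamma .$$
*For abelian Gaiotto–Witten data, this holds if and only if every $Q_i$ is non-zero and $(\Gamma,\kappa_{\rm eff})$ is even.*

Finally, we make finite-dimensionality quantitative.

**Theorem D.** *Let $\mathcal Z$ be any of the TQFTs of Theorem A, and let $\Sigma$ be a generic unmarked connected surface of genus $g\ge2$ (§9). For $k\in Z$, the degree $k$ part of the state space has dimension*
$$\dim\mathcal Z_k(\Sigma)=|D|^g\,\dim\big(\mathfrak B^{\otimes(2g-2)}\big)_{(g-1)\tau-k}.$$

We do not construct the spin TQFT that [GGY] expect for odd lattices. We also make no claim about the physical interpretation of the non-abelian theories.

**Methods and credit.** We use Verma modules instead of Kac modules, which avoids the type II difficulty described in [PY]. Testing the ribbon axiom on generic modules comes from [GP]. The unimodularity proof refines an argument of [AGP, GGY]. The route to modularity through handle slides and transparency follows [CGP, DGP, GGY]. Ribbon structures on related finite-dimensional doubles are studied in [LW, LS], and a general simplicity criterion for Verma modules is in [HY].

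Two features of our setting are needed to reach all cases. Dependent roots are needed for $\mathfrak{psl}(n|n)$. The case $t=1$, in which the odd line has twist $-1$ and lies outside $\mathcal C_0$, is needed at certain even roots of unity.

## 2. Background

### 2.1 Standard facts about the double

Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by the $E_i$, the $F_i$ and the $K_i^{\pm1}$.

**(B1)** [HS] The algebra $\mathfrak B$ is connected and $\mathbb N^I$-graded. Its top degree $\ell$ is one-dimensional, and multiplication followed by projection to the top degree is a perfect pairing. Only scalars are killed by all the left skew derivations of $\mathfrak B$.

**(B2)** [H2] We have $U^\pm\cong\mathfrak B$. Multiplication identifies $U$ with $U^-\otimes U^+\otimes U^0$ and with $U^+\otimes U^-\otimes U^0$.

**(B3)** [Ma, AY] The canonical element of the Hopf pairing has the form
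$$\Theta=1\otimes1+\sum_iE_i\otimes F_i+\Theta_2+\dots+\Theta_\ell\in U^+\otimes U^-,$$
where $\Theta_j$ has degree $j$ in each factor and total weight zero. The maps $c=\mathrm{flip}\circ b\circ\Theta$ form a braiding on $\mathcal C$, where $b$ acts on $V_\lambda\otimes V'_\mu$ by $b(\lambda,\mu)$.

Fact (B3) does not require independent $\alpha_i$. It rests on identities in $U^{\otimes2}$ and $U^{\otimes3}$, and on $b$ being a symmetric bicharacter with $b(\alpha_i,-)=K_i$.

Let $\mathsf E$ and $\mathsf F$ span the top degrees of $U^+$ and $U^-$. By (B1), a free $U^-$-module $Y$ satisfies
$$\bigcap_i\ker F_i=\mathsf FY,\qquad \ker\mathsf F=\sum_iF_iY,\tag{1}$$
and likewise for $U^+$.

The module $U\otimes_{U^0}\mathbb C_\lambda$ represents the exact functor $V\mapsto V_\lambda$, so $\mathcal C$ has enough projectives. These modules are free over the local algebras $U^\pm$. Hence every projective object is free over $U^+$ and over $U^-$.

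### 2.2 Relative modular structures

In a ribbon category, write $\operatorname{ptr}$ for the right partial trace, and put
$$m_{Y,V}=c_{V,Y}\,c_{Y,V},\qquad \Phi_V(Y)=\operatorname{ptr}_V(m_{Y,V})\in\operatorname{End}(Y).$$
A *modified trace* is a cyclic family of linear forms $\mathsf{tr}_P$ on endomorphisms of projectives with $\mathsf{tr}_{P\otimes V}=\mathsf{tr}_P\circ\operatorname{ptr}_V$. In a ribbon category it also satisfies the left partial trace identity. Put $\mathsf d(P)=\mathsf{tr}_P(1)$.

A *relative modular structure* ([DR]; see [GGY, PY] for this formulation) consists of:

- a ribbon twist $\theta$ and a non-zero modified trace;
- a grading $\mathcal C=\bigoplus_{h\in G}\mathcal C_h$ by an abelian group;
- a subset $X=-X$ of $G$, no finite union of whose translates covers $G$;
- a monoidal functor $\sigma:Z\to\mathcal C_0$ from an abelian group, with $\theta_{\sigma_k}=1$, acting freely on isomorphism classes of simple objects.

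The axioms are as follows.

**(M1)** For $h\notin X$ there is a finite set $\mathcal O(h)$ of simple objects such that the objects $V\otimes\sigma_k$, for $V\in\mathcal O(h)$ and $k\in Z$, are pairwise non-isomorphic, and every object of $\mathcal C_h$ is a direct sum of them.

**(M2)** There is a bicharacter $\psi$ with $m_{V,\sigma_k}=\psi(h,k)$ for all $V\in\mathcal C_h$.

**(M3)** Put $f^h_Y=\sum_{V\in\mathcal O(h)}\mathsf d(V)\Phi_V(Y)$. There is $\zeta\ne0$ such that, for all $h,h'\notin X$ and $V,V'\in\mathcal O(h')$,
$$\mathsf d(V)\,f^h_{V\otimes V'^*}=\delta_{V,V'}\,\zeta\;\mathrm{coev}_V\circ\mathrm{ev}_V .$$

We require all $\mathcal C_h\neq0$. We identify two structures if they have the same twist, the same decomposition of $\mathcal C$, and the same isomorphism classes of objects $\sigma_k$. Thus we disregard the choice of $X$, the scale of the trace and the coherence maps of $\sigma$.

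We quote two results.

**(Q1)** [GKP, Cor. 5.6] Let a locally finite pivotal tensor category have enough projectives. If $\mathbf 1$ embeds in its projective cover, then there is a non-zero modified trace, unique up to a scalar.

**(Q2)** [GY, Thm. 1.16] All state spaces are finite-dimensional if the following hold: each $\mathcal C_h$ has finitely many $Z$-orbits of indecomposable projectives; each projective $P$ is a finite sum of indecomposables; and each $\bigoplus_k\operatorname{Hom}(\sigma_k,P)$ is finite-dimensional.

## 3. Verma modules

Let $M(\lambda)=U\otimes_{U^0U^+}\mathbb C_\lambda$. It is free of rank one over $U^-$ on a vector $v_\lambda$ killed by all $E_i$. Call $\lambda$ *typical* if $M(\lambda)$ is simple. For any module $Y$, put $H(Y)=Y/\sum_iF_iY$.

Give $U$ the $\mathbb Z$-grading with $\deg E_i=1$, $\deg F_i=-1$, $\deg K_i=0$. Then $M(\lambda)$ is graded in degrees $-\ell,\dots,0$, even when the $\alpha_i$ are dependent. So there is a scalar $\operatorname{sh}(\lambda)$ with
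$$\mathsf{EF}v_\lambda=\operatorname{sh}(\lambda)v_\lambda .$$
It is a Laurent polynomial in the numbers $z_i=b(\alpha_i,\lambda)$.

**Lemma 1.**

(a) *$M(\lambda)$ has a unique simple quotient $S(\lambda)$. Every simple object is isomorphic to exactly one $S(\lambda)$.*

(b) *$\lambda$ is typical if and only if $\operatorname{sh}(\lambda)\ne0$. In that case $M(\lambda)$ is projective and $M(\lambda)^*\cong M(\tau-\lambda)$.*

(c) *A module with only typical weights is a direct sum of simple Verma modules. If $M(\lambda)\otimes V$ is such a module, then $v\mapsto v_\lambda\otimes v$ induces a bijection $V\to H(M(\lambda)\otimes V)$, and*
$$M(\lambda)\otimes V\cong\bigoplus_\mu M(\lambda+\mu)^{\oplus\dim V_\mu}.$$

(d) *If all $(k,\alpha_i)$ are integers, there is a one-dimensional module $\mathbb C_k$ of weight $k$, and $M(\lambda)\otimes\mathbb C_k\cong M(\lambda+k)$. Translation by $k$ preserves typicality.*

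(e) *If the $W$-components of the $\alpha_i$ are linearly independent, a typical weight exists.*

*Proof.* (a) Since $U^-$ is local, every proper submodule lies in $\sum F_iM(\lambda)$. So the simple quotient is unique, and $H(S(\lambda))$ is a line of weight $\lambda$. The augmentation ideal of $U^+$ is nilpotent, so every non-zero module has a non-zero weight vector killed by all $E_i$. It therefore receives a non-zero map from a Verma module.

(b) By (1), every non-zero submodule contains $\mathsf Fv_\lambda$. This vector generates $U^+\mathsf Fv_\lambda$, whose degree zero part is spanned by $\operatorname{sh}(\lambda)v_\lambda$. This proves the criterion.

Let $\lambda$ be typical and let $V\to M(\lambda)$ be surjective. Lift $\mathsf Fv_\lambda$ to a weight vector $y$. Then $\mathsf Ey$ has weight $\lambda$, is killed by all $E_i$, and maps to $\operatorname{sh}(\lambda)v_\lambda$. So the surjection splits. The dual $M(\lambda)^*$ is simple, and its top degree vector has weight $\tau-\lambda$. It is thus a quotient of $M(\tau-\lambda)$ of the same dimension.

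(c) The composition factors are projective by (a) and (b), which gives the first claim. In $H(M(\lambda)\otimes V)$ we have $F_iu\otimes v=-K_i^{-1}u\otimes F_iv$. Induction on the degree of $u$ shows that the map from $V$ is surjective. The tensor product is a sum of $\dim V$ Verma modules, so the map is bijective. The weights of $H$ are the highest weights of the summands.

(d) Let the $E_i$ and $F_i$ act by zero, which is allowed because $K_i^2=1$ in weight $k$. The vector $v_\lambda\otimes1$ is killed by the $E_i$ and freely generates the tensor product over $U^-$.

(e) For $y\in U^-$, the relations give
$$E_iyv_\lambda=(z_i\,\partial_iy-z_i^{-1}\partial_i'y)\,v_\lambda,$$
with $\partial_i,\partial_i'$ independent of $\lambda$. On each $\mathbb N^I$-homogeneous component, $\partial_i$ is a non-zero multiple of the left skew derivation. By (B1), some scalar $\partial_{i_1}\cdots\partial_{i_\ell}\mathsf F$ is non-zero. It is the coefficient of $z_{i_1}\cdots z_{i_\ell}v_\lambda$ in $E_{i_1}\cdots E_{i_\ell}\mathsf Fv_\lambda$. The word $E_{i_1}\cdots E_{i_\ell}$ is a multiple of $\mathsf E$, so $\operatorname{sh}$ is a non-zero Laurent polynomial. By independence, the $z_i$ take arbitrary non-zero values. ∎

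Write **(T)** for the statement that a typical weight exists. Under (T), Lemma 1(d) with $k=(0,\bar1)$ shows that $\operatorname{sh}$ is a non-zero entire function on both components of $\widehat W$. A finite product of non-zero entire functions is non-zero. Hence:

**(G)** Under (T), for any weights $\mu_1,\dots,\mu_r$ there is $\lambda$ such that every $\lambda+\mu_j$ is typical.

## 4. Ribbon structures

**Proposition 2.** *Assume (T). Ribbon structures on $\mathcal C$ correspond bijectively to the values of $t$ satisfying (R). The pivot acts in weight $\lambda$ by*
$$\gamma(\lambda)=s(\lambda)\,\mathbf e(-(\tau,\lambda)),\tag{2}$$
*and $M(\lambda)$ has twist $\vartheta(\lambda)$. Moreover, (R) implies that $t|\tau|$ is even.*

*Proof.* Balancings of a rigid braided category correspond to pivotal structures, through $\theta_V=\operatorname{ptr}(c_{V,V})$ [EGNO, §8.10]. The square of the antipode multiplies $E_i$ by $q_{ii}$ and $F_i$ by $q_{ii}^{-1}$. So a pivotal structure is a natural family of weight-preserving linear automorphisms $\mathsf p_V$ with
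$$\mathsf p_{V\otimes V'}=\mathsf p_V\otimes\mathsf p_{V'},\qquad \mathsf pE_i=q_{ii}E_i\mathsf p,\qquad \mathsf pF_i=q_{ii}^{-1}F_i\mathsf p .$$

*Step 1: pivotal structures are characters.* Let $\gamma(\lambda)$ be the scalar by which $\mathsf p$ acts on the line $H(M(\lambda))$. For typical $\lambda$ we have $\mathsf pv_\lambda=\gamma(\lambda)v_\lambda$. Indeed, the difference is killed by all $E_i$ and lies in $\sum F_iM(\lambda)$, so it generates a proper submodule.

Given $V$, use (G) to choose a typical $\lambda$ such that $M(\lambda)\otimes V$ has only typical weights. By Lemma 1(c), $\mathsf p$ acts on $V_\mu$ by the scalar $\gamma(\lambda+\mu)/\gamma(\lambda)$. Applying this to $V\oplus M(\mu)$ identifies the scalar as $\gamma(\mu)$. Hence $\gamma$ is a character of $\widehat W$. Since $F_iv_0\ne0$, we get $\gamma(\alpha_i)=q_{ii}$. Conversely, every character with this property defines a pivotal structure.

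*Step 2: the ribbon condition.* Since $\Theta$ fixes $v_\lambda\otimes v$ for every $v$, the balancing acts on $M(\lambda)$ by
$$\theta(\lambda)=b(\lambda,\lambda)\gamma(\lambda).$$
Define a second balancing by $(\theta'_V)^*=\theta_{V^*}$. The ribbon condition is $\theta'=\theta$. The ratio $\epsilon=\theta'\theta^{-1}$ is a monoidal automorphism of the identity functor. So $\epsilon\mathsf p$ is a pivotal structure, and by Step 1, $\epsilon$ is given by a character of $\widehat W$.

For typical $\lambda$, Lemma 1(b) gives $\epsilon(\lambda)=\theta(\tau-\lambda)/\theta(\lambda)$, that is,
$$\epsilon(\lambda)\,\gamma(\lambda)^2\,\mathbf e(2(\tau,\lambda))=\theta(\tau).$$
The left side is a character, and by (G) every weight is a difference of two typical weights. So this character is trivial and $\theta(\tau)=1$.

Thus $\theta$ is ribbon exactly when $\gamma(\lambda)\mathbf e((\tau,\lambda))$ takes values in $\{\pm1\}$. Since $W$ is divisible, this means that (2) holds for some $t$. For this $\gamma$, the equations $\gamma(\alpha_i)=q_{ii}$ are (R), and $\theta(\lambda)=\vartheta(\lambda)$. Finally, $1=\vartheta(\tau)=(-1)^{t|\tau|}$. ∎

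## 5. The modified trace

**Proposition 3.** *Under (T) and (R), $\mathcal C$ has a non-zero modified trace, unique up to a scalar. For typical $\lambda$, the number $\mathsf d(\lambda):=\mathsf d(M(\lambda))$ is non-zero.*

*Proof.* Let $V$ be a simple Verma module and put $Y=V\otimes V^*$. This module is projective. It has a $\mathbb Z$-grading $Y=\bigoplus_{j=-\ell}^{\ell}Y^{(j)}$ with $\dim Y^{(\ell)}=1$. The maps $\mathrm{coev}:\mathbf 1\to Y$ and $\mathrm{ev}:Y\to\mathbf 1$ have degree zero and span their Hom spaces. Put $z=\mathrm{coev}(1)$. For $\varphi\in\operatorname{End}(Y)$, define scalars by
$$\varphi z=l(\varphi)z,\qquad \mathrm{ev}\circ\varphi=r(\varphi)\,\mathrm{ev}.$$

We claim that $l=r$. The homogeneous components of $\varphi$ are morphisms of $\mathcal C$, and both $l$ and $r$ vanish on components of non-zero degree. So assume that $\varphi$ has degree zero and acts on $Y^{(\ell)}$ by the scalar $a$.

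By (1), $z=\mathsf Fy$ for some $y$, and we may take $y\in Y^{(\ell)}$. Hence $l(\varphi)=a$. By (1) for $U^+$, we have $\mathrm{ev}=\xi\circ\mathsf E$ for some linear form $\xi$. For $y'\in Y^{(0)}$ this gives
$$\mathrm{ev}(\varphi y')=\xi(\varphi\,\mathsf Ey')=a\,\mathrm{ev}(y').$$
Hence $r(\varphi)=a$, which proves the claim.

Since $\mathrm{ev}$ is surjective, $Y=P\oplus Y'$, where $P$ is the projective cover of $\mathbf 1$ and $\mathrm{ev}(Y')=0$. The projection onto $P$ has $r=1$, so it has $l=1$. Therefore $z\in P$, and (Q1) applies.

Every projective $P'$ is a retract of $V\otimes V^*\otimes P'$. So $\mathsf d(V)=0$ would force the whole trace to vanish. ∎

**Proposition 4.** *Assume (R). Then $\lambda$ is typical if and only if $w(\lambda)\neq0$. In particular, (T) and (N) are equivalent. When they hold, the trace can be normalized so that $\mathsf d(\lambda)=1/w(\lambda)$.*

*Proof.* First assume both (T) and (N). Let $v\in V_\mu$. By (B3), $m_{S(\lambda),V}$ sends $v_\lambda\otimes v$ to $\mathbf e(2(\lambda,\mu))\,v_\lambda\otimes v$, modulo $\sum F_iS(\lambda)\otimes V$. By (2), the scalar $\Phi_V(S(\lambda))$ is therefore
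$$\phi_\lambda(V)=\sum_\mu\dim V_\mu\;s(\mu)\,\mathbf e(2(\lambda-\rho,\mu)).$$
This is multiplicative in $V$, and
$$\phi_\lambda(M(\mu))=w(\lambda)\,s(\lambda+\mu)\,\mathbf e\big(2(\lambda-\rho,\mu-\rho)\big).\tag{3}$$

For projective $Y$ and typical $\mu$, cyclicity and the partial trace identity give
$$\mathsf{tr}_Y\,\Phi_{M(\mu)}(Y)=\mathsf d(\mu)\,\phi_\mu(Y).\tag{4}$$
Taking $Y=M(\lambda)$ and using (3), we find that $\mathsf d(\lambda)w(\lambda)$ is constant on typical weights. The entire function $w\cdot\operatorname{sh}$ is not identically zero, so the constant is non-zero by Proposition 3. Normalize it to be $1$. In particular, $w$ does not vanish at typical weights.

Conversely, suppose $w(\lambda)\ne0$ and choose a typical $\mu$. By (3), $S(\lambda)$ is a retract of the projective module $S(\lambda)\otimes M(\mu)\otimes M(\mu)^*$. So $S(\lambda)$ is free over $U^-$ and equals $M(\lambda)$.

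Now assume only (R). Put $W'=W\oplus(\mathbb C^I\oplus(\mathbb C^I)^*)$, an orthogonal sum with the hyperbolic form on the second summand. Put $\alpha_i'=\alpha_i+u_i$, where $(u_i)$ is the standard basis of $\mathbb C^I$. The Gram matrix of the roots is unchanged, and so are $U$ and condition (R).

The $\alpha'_i$ are independent, so (T) holds for the new data by Lemma 1(e). Condition (N) also holds, because the exponentials in $w$ are now distinct. For $\lambda\in\widehat W\subset\widehat W'$, both $\operatorname{sh}(\lambda)$ and $w(\lambda)$ are unchanged. The criterion for $W'$ therefore gives the criterion for $W$. ∎

## 6. Proof of Theorem A

### 6.1 Sufficiency

Let $(t,A)$ satisfy (R), (N) and (L). Propositions 2–4 provide the twist and the trace.

Since $A$ contains the $\alpha_i$, weights modulo $A$ grade $\mathcal C$ by $G=\widehat W/A$. Put $Z=A^0$ and $\sigma_k=\mathbb C_k$. This is a monoidal functor with $\theta_{\sigma_k}=\vartheta(k)=1$. It acts freely on simple objects by Lemma 1(a) and (d). Axiom (M2) holds with $\psi(\lambda+A,k)=\mathbf e(2(\lambda,k))$.

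Let $X$ be the set of cosets that contain an atypical weight. The map $\lambda\mapsto\tau-\lambda$ preserves typicality and $\tau\in A$, so $X=-X$. By Lemma 1(d), $\lambda+A\notin X$ as soon as $\lambda+\nu$ is typical for the finitely many representatives $\nu$ of $D$. Hence (G) shows that finitely many translates of $X$ do not cover $G$.

By Lemma 1(c), axiom (M1) holds with $\mathcal O(h)=\{M(\mu)\}$, where $\mu$ runs over representatives of $h/Z$. It remains to prove (M3). The first step is a case of the handle slide property [CGP, Lemma 5.9], which we prove in our setting.

**Lemma 5.** *For $h\notin X$ and $Y,T\in\mathcal C_0$, we have $m_{Y,T}\circ(f^h_Y\otimes1_T)=f^h_Y\otimes1_T$.*

*Proof.* For $\mu,\mu'\in h$, let $\pi_{\mu\mu'}$ be the projector of $T\otimes M(\mu)$ onto its $M(\mu')$-isotypic part. Put
$$B(\mu,\mu')=\mathsf d(\mu)\operatorname{ptr}_{M(\mu)}\big(m_{Y,T\otimes M(\mu)}\circ(1_Y\otimes\pi_{\mu\mu'})\big)\in\operatorname{End}(Y\otimes T).$$
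For fixed $\mu$, or fixed $\mu'$, only finitely many of these are non-zero.

Let $k\in Z$. Since $m_{Y,\sigma_k}=1$, shifting both arguments by $k$ multiplies $\mathsf d(\mu)$ and the partial trace by $\gamma(k)$ each. We have $\gamma(k)^2=\mathbf e(-2(\tau,k))=1$. So $B$ is a function on $(h\times h)/Z$.

The hexagon axioms give $m_{Y,T\otimes V}=(c_{T,Y}\otimes1)(1\otimes m_{Y,V})(c_{Y,T}\otimes1)$. Hence
$$\sum_{\mu'}B(\mu,\mu')=\mathsf d(\mu)\;m_{Y,T}\circ\big(\Phi_{M(\mu)}(Y)\otimes1_T\big).\tag{5}$$

Now fix $\mu'$. Choose bases $x_j:T\otimes M(\mu)\to M(\mu')$ and $x^j:M(\mu')\to T\otimes M(\mu)$ that are dual under $\mathsf{tr}$. Then $\pi_{\mu\mu'}=\mathsf d(\mu')\sum_jx^jx_j$, and naturality gives
$$B(\mu,\mu')=\mathsf d(\mu)\mathsf d(\mu')\sum_j\operatorname{ptr}_{M(\mu)}\big((1\otimes x^j)\,m_{Y,M(\mu')}\,(1\otimes x_j)\big).$$
Bend the $T$-legs to obtain $y_j:M(\mu)\to T^*\otimes M(\mu')$ and $y^j:T^*\otimes M(\mu')\to M(\mu)$. By the left partial trace identity, these are again dual bases. As $T^*\otimes M(\mu')$ is semisimple, $\sum_{\mu,j}\mathsf d(\mu)\,y_jy^j=1$.

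Take a weight basis $(e_a)$ of $T$, with weights $\nu_a$. Write $x_{j,a}=x_j(e_a\otimes-)$ and $x^j=\sum_{a}e_a\otimes x^{j,a}$. The last identity then reads
$$\sum_{\mu,j}\mathsf d(\mu)\,x_{j,a}\,x^{j,a'}=\delta_{aa'}\,\gamma(\nu_a)\,1_{M(\mu')} .$$
Also $x_{j,a}\mathsf p=\gamma(\nu_a)^{-1}\mathsf p\,x_{j,a}$. So every linear operator $u$ on $M(\mu')$ satisfies
$$\sum_{\mu,j}\mathsf d(\mu)\operatorname{Tr}(\mathsf p\,x^{j,a'}u\,x_{j,a})=\delta_{aa'}\operatorname{Tr}(\mathsf pu).$$
Applying this to the second tensor factor of $m_{Y,M(\mu')}$ gives
$$\sum_\mu B(\mu,\mu')=\mathsf d(\mu')\,\Phi_{M(\mu')}(Y)\otimes1_T.\tag{6}$$
Summing $B$ over $(h\times h)/Z$, once by (5) and once by (6), proves the lemma. ∎

**Lemma 6.** *For $Y\in\mathcal C_0$, the image of $f_Y^h$ is a direct sum of modules $\sigma_k$ with $k\in Z$.*

*Proof.* Let $y\neq0$ be a vector of weight $k\in A$ in the image. By Lemma 5, $m_{Y,T}$ fixes $y\otimes v$ for all $T\in\mathcal C_0$ and $v\in T$.

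Take $T=M(0)$. Since $c_{T,Y}(v_0\otimes y)=y\otimes v_0$, we get $\Theta(y\otimes v_0)=y\otimes v_0$. The component of degree $-1$ in $T$ gives $\sum_iE_iy\otimes F_iv_0=0$. So all $E_iy=0$.

Next take $T=U\otimes_{U^0U^-}\mathbb C_0$, with generator $v'$. Since $c_{Y,T}(y\otimes v')=v'\otimes y$, we get $\Theta(v'\otimes y)=v'\otimes y$. Hence $\sum_iE_iv'\otimes F_iy=0$, and all $F_iy=0$.

Finally, take $T=M(\nu)$ with $\nu\in A$, and $v=v_\nu$. This gives $\mathbf e(2(k,\nu))=1$, so $k\in A^0$. ∎

Let $M(\lambda),M(\lambda')\in\mathcal O(h')$ and $Y=M(\lambda)\otimes M(\lambda')^*$. Equations (3) and (4), together with $M(\lambda')^*\cong M(\tau-\lambda')$, give
$$\mathsf{tr}_Y(f_Y^h)=s(\tau+\lambda-\lambda')\sum_{\mu\in h/Z}\mathbf e\big(2(\mu-\rho,\lambda-\lambda')\big).\tag{7}$$

The space $\operatorname{Hom}(Y,\sigma_k)\cong\operatorname{Hom}(M(\lambda),M(\lambda'+k))$ vanishes unless $\lambda=\lambda'$ and $k=0$. So Lemma 6 gives $f^h_Y=0$ when $\lambda\ne\lambda'$.

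When $\lambda=\lambda'$, it gives $f_Y^h=a\,\mathrm{coev}\circ\mathrm{ev}$ for a scalar $a$. The modified trace of $\mathrm{coev}\circ\mathrm{ev}$ is $\mathsf d(\lambda)$, so (7) gives $a\,\mathsf d(\lambda)=s(\tau)|D|$. By the last assertion of Proposition 2, $s(\tau)=(-1)^{|\tau|}$. This proves (M3) with the stated $\zeta$.

For any $h\in G$, the indecomposable projectives of $\mathcal C_h$ are the covers of the $S(\lambda)$ with $\lambda\in h$. They form $|D|$ orbits under $Z$. The other hypotheses of (Q2) hold because modules are finite-dimensional.

### 6.2 Necessity

Suppose that $\mathcal C$ carries a relative modular structure.

*The grading.* Each $M(\lambda)$ is indecomposable, so it has a degree $\deg\lambda\in G$. There are non-zero maps $M(\lambda+\mu)\to M(\lambda)\otimes M(\mu)$ and $M(-\alpha_i)\to M(0)$, the latter sending the generator to $F_iv_0$. So $\deg$ is a homomorphism whose kernel $A$ contains the $\alpha_i$.

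Every weight of $S(\lambda)$ therefore has degree $\deg\lambda$. Considering composition factors, $\mathcal C_h$ consists of the modules whose weights have degree $h$. As all $\mathcal C_h\ne0$, we get $G=\widehat W/A$.

*Conditions (R) and (N).* Choose $h\notin X$. By (M1), the indecomposable modules $M(\lambda)$ with $\lambda\in h$ are simple, so (T) holds. By Proposition 2, the twist comes from a unique $t$ satisfying (R). Proposition 4 gives (N). By Proposition 3, we may rescale the trace to the one used above.

*Condition (L).* Each $\sigma_k$ is invertible, hence one-dimensional. By freeness, taking weights embeds $Z$ in $A$. Axiom (M2) in degree $0$, applied to $M(\nu)$ for $\nu\in A$, gives $Z\subset A^0$. Finiteness of $\mathcal O(h)$ gives $[A:Z]<\infty$, and $\theta_{\sigma_k}=1$ gives $\vartheta|_Z=1$.

Suppose that $Z\ne A^0$. Then $\mathcal O(h)$ contains distinct $M(\lambda)$ and $M(\lambda')$ with $\lambda-\lambda'\in A^0$. Formula (7) still applies, since it used only (3) and (4). All terms of its sum are now equal and non-zero, so $f^h_Y\ne0$. This contradicts (M3).

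Hence $Z=A^0$, condition (L) holds, and the structure is the one constructed from $(t,A)$. The twist determines $t$ and the grading determines $A$, so the correspondence is bijective. ∎

## 7. Proof of Theorem B

For a reduced root $\beta$, let $N_\beta$ be the order of $b(\beta,\beta)$. We use the known PBW basis for Nichols algebras of super type ([H1], [AAY], [AA, §§4–5]). For a regular form, it has one generator of height $N_\beta$ for each reduced positive root. Thus $\mathfrak B$ has character
$$\prod_{\beta>0\text{ reduced}}\big(1+e^\beta+\dots+e^{(N_\beta-1)\beta}\big).\tag{8}$$

To see why regularity suffices, let $\alpha\ne\alpha'$ lie in any simple system. If $\alpha$ is non-isotropic, put $a=-2(\alpha,\alpha')/(\alpha,\alpha)\in\{0,1,2,3\}$. Then $b(\alpha,\alpha')^2=b(\alpha,\alpha)^{-a}$, and regularity gives $N_\alpha>a$. If $\alpha$ is isotropic, then $b(\alpha,\alpha)=-1$, and $b(\alpha,\alpha')^2=1$ only when $(\alpha,\alpha')=0$. So the reflections of [H1] are exactly the ordinary and odd reflections of $\mathfrak g$.

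**Condition (N).** By (8), $w$ is a nowhere vanishing function times
$$\prod_\beta\ \sum_{j=0}^{N_\beta-1}\Big(s(\beta)\,\mathbf e\big(-2(\lambda-\rho,\beta)\big)\Big)^j .$$
Every root has non-zero image in $W$, including for $\mathfrak{psl}(n|n)$ with $n\geq 2$. So no factor is identically zero.

**Condition (R).** This condition depends only on the Gram matrix and the parities, so for $\mathfrak{psl}(n|n)$ we may check it in $\mathfrak{gl}(n|n)$.

Let $\eta=\sum N_\beta\beta\in W$, summed over the non-isotropic reduced positive roots. Let $2\rho_{\mathfrak g}$ be the sum of the even positive roots minus the sum of the odd ones. An isotropic root has $N_\beta=2$, and an odd non-isotropic root $\beta$ comes with the even root $2\beta$. Hence (8) gives $2\rho=\eta-2\rho_{\mathfrak g}$. The standard identity $(2\rho_{\mathfrak g},\alpha_i)=(\alpha_i,\alpha_i)$ [Mu] then yields
$$(\alpha_i,\alpha_i+\tau)=(\alpha_i,\eta).$$

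For non-isotropic reduced $\beta$, the number $N_\beta(\beta,\beta)$ is an integer, and it is even if $\beta$ is even. The number $2(\alpha_i,\beta)/(\beta,\beta)$ is an integer, and it is even if $\beta$ is odd. So $N_\beta(\alpha_i,\beta)\in\mathbb Z$, and therefore $(\alpha_i,\eta)\in\mathbb Z$.

If $\alpha_i$ is even, its reflection permutes the other reduced positive roots and preserves $N_\beta$. It therefore fixes $\eta-N_{\alpha_i}\alpha_i$, so
$$(\alpha_i,\eta)=N_{\alpha_i}(\alpha_i,\alpha_i)\in2\mathbb Z .$$
There is exactly one odd simple root $\alpha_{\rm odd}$. Hence (R) holds for exactly one $t$, namely $t\equiv(\alpha_{\rm odd},\eta)\pmod2$. By Propositions 4 and 2, $\mathcal C$ has exactly one ribbon structure.

**Condition (L).** Choose a full lattice $L\subset W_{\mathbb Q}$ with $(L,L)\subset2\mathbb Z$ and $(L,\alpha_i)\subset2\mathbb Z$ for all $i$. A suitable multiple of any full lattice will do. Write $L^\#$ for its dual lattice in $W$.

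If $t=0$, take $A=L^\#\times\mathbb Z/2$. Then $A^0=L\times\mathbb Z/2$, and (L) holds.

If $t=1$, put $L_1=L+\mathbb Z\eta$. This lattice is integral, because $\eta$ lies in the root lattice and pairs integrally with the roots. Take
$$A=\{(x,\ (x,\eta)\bmod 2):x\in L_1^\#\}.$$
By (R), $A$ contains every $\alpha_i$, and hence $\tau$. The subgroup $A^0$ is the part of $A$ lying over $L_1$, so it has finite index.

Since $\vartheta(k+k')=\vartheta(k)\vartheta(k')\mathbf e(2(k,k'))$, the function $\vartheta$ is a character of $A^0$. It is trivial over $L$. Over $\eta$ its value is
$$\mathbf e\big(2(\eta,\eta)-(\eta,\tau)\big)=(-1)^{|\tau|}=1,$$
by the last assertion of Proposition 2. So (L) holds, and Theorem A applies. ∎

**Remark.** We have $(-1)^t=q^{\langle\eta,\alpha_{\rm odd}\rangle}$, so $t=0$ whenever $q$ has odd order. In that case Corollary C applies to every lattice that satisfies its hypotheses and its parity condition.

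For $\mathfrak{osp}(1|2)$ in the conventions of [CHRY], $(\alpha,\alpha)=4/r$ and $(-1)^t=(-1)^{N_\alpha}$. So for $r>4$ we have $t=1$ exactly when $r\equiv4\pmod8$, which is the case excluded there. The pivot that works involves the parity operator, which is not an element of their Hopf superalgebra.

## 8. Proof of Corollary C

The given grading has $A=\Gamma^\vee\times\mathbb Z/2$, so $A^0=\kappa^\flat(\Gamma)\times\mathbb Z/2$ has finite index. We have
$$\vartheta(0,\bar1)=(-1)^t,\qquad \vartheta(\kappa^\flat x,\bar0)=\mathbf e\big(\tau(x)-\kappa(x,x)\big).$$
The first assertion follows from Theorem A.

For abelian Gaiotto–Witten data, take $\alpha_i=(Q_i,\bar1)$. All $q_{ij}$ equal $-1$, so $\mathfrak B$ is the exterior algebra of $R$ and $\Theta=\exp(\sum E_i\otimes F_i)$. The operators
$$E_i\varsigma,\qquad F_i/(2\sqrt{-1}),\qquad K_i^{-1}\varsigma$$
satisfy the relations and super coproduct formulas of the generators $E_i,F_i,\mathcal K_i$ of the modified quantum group of [GGY] at $q=\sqrt{-1}$. This identifies $\mathcal C$ with their braided category $\widetilde{\mathcal C}_R$.

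All $(\alpha_i,\alpha_j)$ vanish, so (R) holds with $t=0$, and
$$w(\lambda)=(-1)^{|\lambda|}\prod_i2\sqrt{-1}\,\sin\big(\pi(\lambda,Q_i)\big).$$
Thus (N) says that every $Q_i\ne0$. Finally, $\tau(x)=\sum Q_i(x)\equiv\sum Q_i(x)^2\pmod 2$, so the parity condition says that $\kappa_{\rm eff}$ is even. ∎

## 9. Proof of Theorem D

We use De Renzi's description of generic state spaces [DR, Ch. 7; Prop. 7.9 in the arXiv version]. He fixes a connected oriented trivalent graph with $2g-2$ vertices and $3g-3$ edges. The surface $\Sigma$ is *generic* if it can be identified with the boundary of a regular neighbourhood of this graph so that its cohomology class takes a value $h_e\notin X$ on the meridian of each edge $e$. Then, as $Z$-graded vector spaces,
$$\mathcal Z(\Sigma)\cong\bigoplus_{\text{colourings}}\ \bigotimes_v\ \bigoplus_{k_v\in Z}\operatorname{Hom}(\sigma_{k_v},V_{v,1}\otimes V_{v,2}\otimes V_{v,3}).$$
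A colouring assigns an element of $\mathcal O(h_e)$ to each edge. The edge contributes that module at one end and its dual at the other. The sign convention for the grading does not matter, since our formula is symmetric under $k\mapsto-k$ by (B1).

Write $V_{v,j}=M(\lambda_{v,j})$. The three degrees at $v$ sum to zero, so $V_{v,1}\otimes V_{v,2}$ has degree outside $X$. By Lemma 1(b) and (c), the Hom space has dimension $\dim\mathfrak B_{\nu_v}$, where
$$k_v=\lambda_{v,1}+\lambda_{v,2}+\lambda_{v,3}-\tau-\nu_v.\tag{9}$$

Fix a weight basis of $\mathfrak B$. A basis of $\mathcal Z(\Sigma)$ is then indexed by a colouring together with a basis vector at each vertex, of weight $\nu_v$, such that each element $k_v\in A$ defined by (9) lies in $Z$. The two ends of an edge contribute $\lambda+(\tau-\lambda)=\tau$. So the total degree is
$$\sum_vk_v=(g-1)\tau-\sum_v\nu_v,$$
whatever the colouring.

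Now fix the basis vectors. The colourings form a torsor over the $1$-chains of the graph with coefficients in $D$. The conditions $k_v\in Z$ prescribe the boundary of such a chain. Since the graph is connected, a solution exists exactly when the total degree lies in $Z$. The solutions then form a torsor over the first homology group, which is $D^g$. This proves the formula. ∎

**Checks.** In the abelian case, take the alternating sum over $k\in Z$ and apply Fourier inversion on $D$. This gives
$$|D|^{g-1}\sum_{x\in D}\prod_i\big(2\sin\pi\kappa^\vee(Q_i,x)\big)^{2g-2},$$
the Euler characteristic found in [GGY]. For $\mathfrak{osp}(1|2)$ with $r$ odd and $A=\mathbb Z\alpha\times\mathbb Z/2$, the total dimension is $2^{2g-2}r^{3g-3}$, as in [CHRY].
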